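\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{warning}[theorem]{Warning}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fl}[1]{\left\lfloor #1 \right\rfloor}

\begin{document}

\title[Rationality for affine pattern avoidance]{An elementary proof of
rationality for affine permutation pattern avoidance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jones proved that the affine permutations of a fixed size that avoid a given
pattern have a rational generating series with respect to Coxeter length. We
give a short proof that assumes only the standard formula for the length. It
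applies to any finite set of patterns and expresses the series without
subtraction. As an application, we determine when the coefficients are
eventually periodic, correcting an earlier criterion.
\end{abstract}

\maketitle

\section{Introduction}

The affine symmetric group $\widetilde{S}_n$, for $n \geq 2$, is infinite, but
it has only finitely many elements of each Coxeter length $\ell$. Any subset
$S$ therefore has a {\bf generating series} $\sum_{w \in S} x^{\ell(w)}$. For
the whole group, Bott \cite{bott} found this series to be
$\prod_{i=1}^{n-1} (1+x+\cdots+x^i)/(1-x^i)$.

We are interested in the subsets defined by pattern avoidance. Billey and
Crites \cite{billey-crites} used such subsets to study affine Schubert
varieties, and Crites \cite{crites} showed that infinitely many elements of
$\widetilde{S}_n$ avoid a permutation $p$ exactly when $p$ contains $[321]$.
Hanusa and Jones \cite{HJ} computed the series for $p=[321]$, whose
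coefficients are eventually periodic. The general result is due to Jones.

\begin{theorem}[{\cite[Corollary 2.19]{jones}}]\label{t:jones}
Let $p$ be a finite permutation and let $n \geq 2$. Then
\[ F_{p,n}(x) := \sum_{\substack{w \in \widetilde{S}_n \\ w \text{ avoids } p}}
x^{\ell(w)} \]
is a rational function of $x$.
\end{theorem}

The proof in \cite{jones}, which is the only one we know in the literature,
uses abacus diagrams to cut $\widetilde{S}_n$ into shifted, dilated cones. It
describes the instances of $p$ by polyhedra of higher dimension and projects
these with the Minkowski--Weyl theorem. It then counts the images by Brion's
formula and inclusion-exclusion, and subtracts from Bott's series. One could
also deduce the theorem from Woods' result on counting functions in Presburger
arithmetic \cite[Theorem 1.10]{woods}. This moves the work into that result,
whose proof uses quantifier elimination and, again, Brion's formula.

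In Section~\ref{s:polyhedral} we give a complete proof that uses none of these
tools. It has two steps. First, if we remove a suitable translate from an
infinite polyhedral set of lattice points, then finitely many polyhedral sets
of smaller dimension remain. This gives rationality by induction. Second, the
conditions for an instance of $p$ only involve differences of two unknowns, so
they can be met unless some cycle in a fixed graph has positive weight. The
signs of the cycle weights cut the avoiding elements into disjoint polyhedral
sets, and we add up their series. The argument handles several patterns at
once, an extension proposed in \cite[Section 1]{jones}.

The ingredients have a long history. The idea of separating an instance into
strands and windows, so as to obtain linear inequalities, is from \cite{jones}.
The conclusion of Lemma~\ref{l:peel} is known from the theory of semilinear and
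polyhedral sets \cite{ES,ito,benson}. Its proof here combines Dickson's lemma
\cite{dickson} with a set-theoretic form of the usual induction for Hilbert
series; Nathanson and Ruzsa \cite{NR} use Dickson's lemma in a similar spirit
for sumsets. Lemma~\ref{l:cycle} is the classical criterion for a weighted
graph to have a potential \cite[Section 8.2]{schrijver}. We prove both lemmas
in full.

Section~\ref{s:periodic} is an application, and is not needed for
Theorem~\ref{t:jones}. There we characterize the patterns with eventually
periodic coefficients by drawings on three parallel lines. We also show by
example that the ``tight corner'' criterion of \cite[Theorem 3.11]{jones} does
not hold as stated. All references to \cite{jones} are to the arXiv version.

\section{Polyhedral structure}\label{s:polyhedral}

\subsection{Affine permutations as lattice points}

The group $\widetilde{S}_n$ consists of the bijections $w:\Z \to \Z$ with
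$w(i+n)=w(i)+n$ for all $i$ whose {\bf base window} $[w(1),\ldots,w(n)]$ has
sum $1+\cdots+n$. The one fact that we quote is Shi's formula for the Coxeter
length (see \cite[Lemma 4.2.2]{shi} or \cite[Section 8.3]{b-b}):
\begin{equation}\label{e:length}
\ell(w) = \sum_{1 \leq i<j \leq n} \left| \fl{\frac{w(j)-w(i)}{n}} \right| .
\end{equation}

The entries of a base window are distinct modulo $n$, so we can write
\[ w(i) = \sigma(i) + n z_i \qquad (1 \leq i \leq n) \]
for a unique $\sigma \in S_n$ and unique integers $z_i$ with sum zero. Every
such choice occurs. Thus the coordinates $(z_1,\ldots,z_{n-1})$ identify
$\widetilde{S}_n$ with $n!$ copies of $\Z^{n-1}$, one for each $\sigma$.

By a {\bf form} we mean a polynomial of degree at most one with integer
coefficients. On each copy of $\Z^{n-1}$, and for all $1 \leq i,j \leq n$, the
function
\begin{equation}\label{e:form}
\fl{\frac{w(j)-w(i)}{n}} = z_j - z_i + \fl{\frac{\sigma(j)-\sigma(i)}{n}}
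\end{equation}
is a form. We call a set {\bf polyhedral} if it can be written as
\[ S = \{ z \in \Z^{n-1} : f_1(z) \geq 0, \ldots, f_q(z) \geq 0 \} \]
for some forms $f_1,\ldots,f_q$. Its {\bf dimension} is that of its affine span.

\begin{lemma}\label{l:peel}
Let $S$ be polyhedral. Let $g$ be a form that is nonnegative on $S$ and takes
each value only finitely often on $S$. Then $\sum_{z \in S} x^{g(z)}$ is a
finite sum of terms
\begin{equation}\label{e:term}
\frac{x^a}{(1-x^{b_1}) \cdots (1-x^{b_e})}
\end{equation}
with integers $a \geq 0$, $b_i \geq 1$ and $0 \leq e \leq \dim S$.
\end{lemma}

\begin{proof}
We use induction on $\dim S$. If $S$ is finite, then terms with $e=0$ suffice.
Otherwise, take an infinite sequence of distinct points of $S$. Any infinite
sequence of nonnegative integers has an infinite weakly increasing subsequence:
repeatedly choose a least term among those after the last one chosen. Applying
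this to $f_1,\ldots,f_q$ in turn, we find $u \neq v$ in $S$ such that
\[ \delta_j := f_j(v)-f_j(u) \geq 0 \qquad \text{for all } j. \]

Let $h=v-u$. Since $f_j(z+h)=f_j(z)+\delta_j$, we have $S+h \subseteq S$. The
integer $b=g(v)-g(u)$ is positive, since otherwise $g$ would be constant or
eventually negative on the points $u, u+h, u+2h, \ldots$ of $S$. Setting
$T = S \setminus (S+h)$, we get
\[ (1-x^b) \sum_{z \in S} x^{g(z)} = \sum_{z \in T} x^{g(z)} . \]

A point $z \in S$ lies in $T$ exactly when $z-h \notin S$, that is, when
$f_j(z)<\delta_j$ for some $j$. Sorting by the least such $j$ and by the value
of $f_j(z)$ partitions $T$ into the finitely many polyhedral sets
\[ \{ z \in S : f_i(z) \geq \delta_i \text{ for all } i<j, \ f_j(z)=c \}
\qquad (1 \leq j \leq q, \ 0 \leq c < \delta_j). \]
Each has smaller dimension than $S$, because $f_j$ is constant on it while
$f_j(u) \neq f_j(v)$. Apply the induction hypothesis to these sets and divide
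by $1-x^b$.
\end{proof}

\subsection{Patterns}

An {\bf instance} of $p \in S_k$ in $w$ is an increasing sequence of $k$
integers whose images under $w$ have the same relative order as
$p_1,\ldots,p_k$. If there is no instance, then $w$ {\bf avoids} $p$. We write
the $i$th integer of an instance as $r_i+nm_i$ with $1 \leq r_i \leq n$, and
call $r=(r_1,\ldots,r_k)$ its {\bf residue vector}.

\begin{definition}
Let $G_p$ be the directed graph on $\{1,\ldots,k\}$ with a {\bf position edge}
$i \to j$ whenever $j=i+1$, and a {\bf value edge} $i \to j$ whenever
$p_j=p_i+1$. Given $w \in \widetilde{S}_n$ and $r \in \{1,\ldots,n\}^k$, we
give these two kinds of edges the respective {\bf weights}
\[ 1+\fl{\frac{r_i-r_j}{n}} \qquad \text{and} \qquad
   1+\fl{\frac{w(r_i)-w(r_j)}{n}} . \]
\end{definition}

Our graphs may have parallel edges. A {\bf cycle} is directed and repeats no
vertex, so there are finitely many cycles. The weight of a cycle or walk is the
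sum of the weights of its edges.

\begin{lemma}\label{l:cycle}
In a finite directed graph with real edge weights, the system
\[ m_j - m_i \geq c \qquad \text{for each edge $i \to j$ of weight $c$} \]
has a real solution if and only if no cycle has positive weight. If the weights
are integers, then the same holds for integer solutions.
\end{lemma}

\begin{proof}
Adding the inequalities around a cycle shows that the condition is necessary.
If it holds, let $m_j$ be the largest weight of a walk ending at $j$, allowing
the walk with no edges. This maximum exists because deleting a cycle from a
walk never lowers its weight. Appending an edge $i \to j$ of weight $c$ to a
best walk ending at $i$ gives $m_j \geq m_i+c$.
\end{proof}

\begin{proposition}\label{p:instance}
There is an instance of $p$ in $w$ with residue vector $r$ if and only if no
cycle of $G_p$ has positive weight.
\end{proposition}

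\begin{proof}
We need integers $m_1,\ldots,m_k$ such that $r_i+nm_i<r_j+nm_j$ for each
position edge $i \to j$, and $w(r_i)+nm_i<w(r_j)+nm_j$ for each value edge
$i \to j$. Each of these conditions says that $m_j-m_i$ is at least the weight
of the edge, so Lemma~\ref{l:cycle} applies.
\end{proof}

We can now prove Theorem~\ref{t:jones}, in a slightly stronger form.

\begin{theorem}\label{t:main}
Let $P$ be a finite set of patterns and let $n \geq 2$. The generating series
for the elements of $\widetilde{S}_n$ that avoid every $p \in P$ is a finite
sum of terms \eqref{e:term} with $e \leq n-1$. In particular, it is rational.
\end{theorem}

\begin{proof}
Fix one of the $n!$ copies of $\Z^{n-1}$. List the forms \eqref{e:form},
together with the weights of all cycles of $G_p$, for all $p \in P$ and all
residue vectors $r$. This list is finite, and by \eqref{e:form} the cycle
weights are also forms. Partition $\Z^{n-1}$ into polyhedral sets by
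specifying, for each $f$ in the list, whether $f \geq 1$ or $f \leq 0$.

By Proposition~\ref{p:instance}, the avoiding elements make up a union of these
parts. By \eqref{e:length}, the length agrees with a form on each part. Apply
Lemma~\ref{l:peel} to the avoiding parts in each copy, and add the results.
\end{proof}

\begin{example}
The graph $G_{[321]}$ has two cycles, $1 \to 2 \to 1$ and $2 \to 3 \to 2$. For
$n=3$ and $r=(3,2,1)$, their weights are $2+\fl{(w(2)-w(3))/3}$ and
$2+\fl{(w(1)-w(2))/3}$. Hence an instance with this residue vector exists
exactly when $w(3)-w(2)>3$ and $w(2)-w(1)>3$.
\end{example}

\begin{remark}
We also recover the polyhedral description in \cite[Theorem 2.15]{jones}. On
each cone used there, the base window has a fixed relative order, so a strand
assignment amounts to a residue vector. The consecutive differences of the
sorted window are $\bar{b}_i+nt_i$, with constants $\bar{b}_i$ and integer
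coordinates $t_i \geq 0$. The cycle weights are therefore forms in $t$. By
Proposition~\ref{p:instance}, the elements of the cone that contain $p$ with a
given strand assignment are exactly the integer points of a rational
polyhedron.
\end{remark}

\section{Periodic patterns}\label{s:periodic}

We call $p \in S_k$ {\bf periodic} in $\widetilde{S}_n$ if the coefficients of
$F_{p,n}(x)$ are eventually periodic, possibly eventually zero. A term
\eqref{e:term} with $e \leq 1$ has eventually periodic coefficients, so every
pattern is periodic when $n=2$. For larger $n$ we use the following notion. Its
analogue for two lines, which describes the $[321]$-avoiding permutations, was
studied by Waton \cite{waton}.

\begin{definition}
Let $s,t>0$ be real. An {\bf $(s,t)$-drawing} of $p$ consists of points
$(X_i,Y_i)$ such that $X_1<\cdots<X_k$, the $Y_i$ have the same relative order
as the $p_i$, and each $Y_i-X_i$ is one of
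\[ d_1=-s, \qquad d_2=0, \qquad d_3=t. \]
By scaling, the existence of a drawing depends only on the ratio $t/s$. We call
the ratio {\bf forbidden} if there is no drawing.
\end{definition}

\begin{theorem}\label{t:periodic}
Let $n \geq 3$. Then $p$ is periodic in $\widetilde{S}_n$ if and only if it has
only finitely many forbidden ratios. In particular, the answer is the same for
all $n \geq 3$.
\end{theorem}

\begin{proof}
For $\pi \in \{1,2,3\}^k$ and a cycle $C$ of $G_p$, let $L_{\pi,C}(s,t)$ be the
sum of $d_{\pi_i}-d_{\pi_j}$ over the value edges $i \to j$ of $C$. This is an
integer linear combination of $s$ and $t$. A drawing with $Y_i-X_i=d_{\pi_i}$
is a solution of $X_j-X_i>0$ on the position edges and
$X_j-X_i>d_{\pi_i}-d_{\pi_j}$ on the value edges. Adding a small
$\varepsilon>0$ to the right sides and applying Lemma~\ref{l:cycle}, we see
that such a drawing exists exactly when $L_{\pi,C}(s,t)<0$ for all $C$.

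Let $\mathcal{L}$ be the set of those $L_{\pi,C}$ that are not identically
zero, and call $t/s$ {\bf critical} if a member of $\mathcal{L}$ vanishes at
$(s,t)$. The finitely many critical ratios cut $(0,\infty)$ into open
intervals. In each interval, either all ratios are forbidden or none are.

First suppose that one such interval $I$ is forbidden. For positive integers
$s$ and $t$, let $w_{s,t} \in \widetilde{S}_n$ have base window entries
$i+nz_i$, where
\[ (z_1,\ldots,z_n) = (-ns,0,\ldots,0,nt) + (s-t)(1,\ldots,1). \]
Its graph lies on three lines of slope one with vertical gaps $n^2s$ and
$n^2t$, so it avoids $p$ when $t/s \in I$. By \eqref{e:length}, its length is
$n(n-1)(s+t)$. The number of pairs with $s+t=N$ and $t/s \in I$ tends to
infinity with $N$, so the coefficients of $F_{p,n}(x)$ are unbounded.

Now suppose that every forbidden ratio is critical. Let $w$ avoid $p$, let
$u_1<\cdots<u_n$ be the entries of its base window, and put $D=u_n-u_1$. Fix
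$1<q<n$, and let $s=u_q-u_1$ and $t=u_n-u_q$. We claim that
\begin{equation}\label{e:strip}
|L(s,t)|<nk \qquad \text{for some } L \in \mathcal{L}.
\end{equation}
This is clear if $t/s$ is critical. If not, choose $\pi$ with
$L_{\pi,C}(s,t)<0$ for all $C$, and define $r_i \in \{1,\ldots,n\}$ by
$w(r_i)=u_q+d_{\pi_i}$. By Proposition~\ref{p:instance}, some cycle $C$ has
positive weight for this $r$. Since $C$ has at most $k$ edges, its weight is at
most $k+L_{\pi,C}(s,t)/n$. Thus $-nk<L_{\pi,C}(s,t)<0$, which proves the claim.

Write $L(s,t)=\alpha s+\beta t=(\alpha-\beta)s+\beta D$. If $D \geq nk$, then
\eqref{e:strip} forces $\alpha \neq \beta$, and so leaves at most
$2nk|\mathcal{L}|$ possibilities for $s$ once $D$ is given. The numbers
$u_2-u_1,\ldots,u_n-u_1$ and the relative order of the window determine $w$.
Hence the number of avoiding elements with a given $D$ is bounded independently
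of $D$. Since $\ell(w) \geq D/n-1$ by \eqref{e:length}, there are $O(N)$
avoiding elements of length at most $N$.

In Theorem~\ref{t:main}, a term with $e \geq 2$ would contribute at least a
positive multiple of $N^2$ to this count for large $N$, and there is no
cancellation. So all the terms have $e \leq 1$, and $p$ is periodic.
\end{proof}

The criterion is a finite test, since it suffices to check the signs of the
$L_{\pi,C}$ at one ratio in each interval.

\begin{example}\label{x:twelve}
Let $p=[3,2,5,9,4,1,6,10,8,12,11,7]$, and consider an $(s,t)$-drawing. In this
example, $(X_v,Y_v)$ denotes the point for the entry with \emph{value} $v$. The
first entry of an inversion must lie on a higher line than the second. The
decreasing subsequences
\[ (3,2,1), \quad (5,4,1), \quad (9,8,7), \quad (10,8,7), \quad (12,11,7) \]
therefore put $3,5,9,10,12$ on the top line, $2,4,8,11$ on the middle line, and
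$1,7$ on the bottom line. The inversion $(9,6)$ gives $Y_6 \leq X_6$. Hence
\begin{gather*}
Y_9-Y_5 = X_9-X_5 < X_1-X_2 = s+Y_1-Y_2 < s, \\
Y_{10}-Y_9 < Y_{11}-Y_7 = s+X_{11}-X_7 < s, \\
t = Y_{10}-X_{10} < Y_{10}-X_6 \leq Y_{10}-Y_6 < Y_{10}-Y_5 < 2s .
\end{gather*}
Every ratio $t/s \geq 2$ is forbidden, so $p$ is not periodic for any
$n \geq 3$. This remains true if we only count elements with increasing base
window, since the $w_{s,t}$ are of this kind.
\end{example}

\begin{warning}
According to \cite[Theorem 3.11]{jones}, a pattern is periodic for $n=3$ if it
has a feasible strand assignment with no tight corner. The pattern of
Example~\ref{x:twelve} has such an assignment, as we now check using the
terminology of \cite[Definitions 3.7 and 3.8]{jones}. The element
$w=[-29,2,33]$ contains the instance
\[
\begin{array}{c|rrrrrrrrrrrr}
i    & -24 & 2 & 6  & 24 & 26 & 28 & 38 & 42 & 50 & 63 & 74 & 76 \\ \hline
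w(i) & 6   & 2 & 36 & 54 & 26 & -2 & 38 & 72 & 50 & 93 & 74 & 46
\end{array}
\]
so the assignment $[3,2,3,3,2,1,2,3,2,3,2,1]$ is feasible. Its second strand
carries the entries $2,4,6,8,11$ of $p$. The pairs chained below are $\{2,4\}$
and $\{8,11\}$, and the pairs chained above are those within $\{4,6,8\}$. No
entry of another strand lies between the members of any of these pairs in both
position and value. Thus there is no tight corner, although $p$ is not
periodic.
\end{warning}

\begin{thebibliography}{99}

\bibitem{benson} M.~Benson, \emph{Growth series of finite extensions of $\Z^n$
are rational}, Invent. Math. \textbf{73} (1983), 251--269.

\bibitem{billey-crites} S.~Billey and A.~Crites, \emph{Pattern characterization
of rationally smooth affine Schubert varieties of type $A$}, J. Algebra
\textbf{361} (2012), 107--133.

\bibitem{b-b} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter
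groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{bott} R.~Bott, \emph{An application of the Morse theory to the
topology of Lie-groups}, Bull. Soc. Math. France \textbf{84} (1956), 251--281.

\bibitem{crites} A.~Crites, \emph{Enumerating pattern avoidance for affine
permutations}, Electron. J. Combin. \textbf{17} (2010), R127.

\bibitem{dickson} L.~E. Dickson, \emph{Finiteness of the odd perfect and
primitive abundant numbers with $n$ distinct prime factors}, Amer. J. Math.
\textbf{35} (1913), 413--422.

\bibitem{ES} S.~Eilenberg and M.~P. Sch\"utzenberger, \emph{Rational sets in
commutative monoids}, J. Algebra \textbf{13} (1969), 173--191.

\bibitem{HJ} C.~R.~H. Hanusa and B.~C. Jones, \emph{The enumeration of fully
commutative affine permutations}, European J. Combin. \textbf{31} (2010),
1342--1359.

\bibitem{ito} R.~Ito, \emph{Every semilinear set is a finite union of disjoint
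linear sets}, J. Comput. System Sci. \textbf{3} (1969), 221--231.

\bibitem{jones} B.~Jones, \emph{Rational generating series for affine
permutation pattern avoidance}, arXiv:1501.03087, 2015.

\bibitem{NR} M.~B. Nathanson and I.~Z. Ruzsa, \emph{Polynomial growth of
sumsets in abelian semigroups}, J. Th\'eor. Nombres Bordeaux \textbf{14}
(2002), 553--560.

\bibitem{schrijver} A.~Schrijver, \emph{Combinatorial optimization: polyhedra
and efficiency}, Springer, 2003.

\bibitem{shi} J.-Y. Shi, \emph{The Kazhdan--Lusztig cells in certain affine
Weyl groups}, Lecture Notes in Mathematics 1179, Springer, 1986.

\bibitem{waton} S.~D. Waton, \emph{On permutation classes defined by token
passing networks, gridding matrices and pictures: three flavours of
involvement}, Ph.D. thesis, University of St Andrews, 2007.

\bibitem{woods} K.~Woods, \emph{Presburger arithmetic, rational generating
functions, and quasi-polynomials}, J. Symb. Log. \textbf{80} (2015), 433--449;
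arXiv:1211.0020.

\end{thebibliography}

\end{document}
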